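\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theor}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\p}{\partial}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\mathsf t}}
\newcommand{\Fi}{\mathsf{F}_{\rm in}}
\newcommand{\Fo}{\mathsf{F}_{\rm out}}
\newcommand{\step}[2]{\par\smallskip\noindent #1.\ \underline{#2}\ }

\title{\bf The number of humps of multi-soliton\\ and finite-gap potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an $N$-soliton solution of the Korteweg--de Vries equation has at most $N$ local maxima at every moment of time. More precisely, its $x$-derivative has at most $2N-1$ real zeros counted with multiplicities, and these zeros can be prescribed arbitrarily. The two-soliton case goes back to Lax. We also prove that a non-constant periodic potential whose spectral gaps beyond the $N$th are closed has at most $N$ local maxima per period. The proofs follow the lowest zeros of a Toda chain of tau-functions, which are polynomials in a constant shift of the potential.
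\end{abstract}

\tableofcontents

\section{Introduction}

Multi-soliton solutions of the Korteweg--de Vries (KdV) equation $u_t+6uu_x+u_{xxx}=0$ were constructed in \cite{Hirota,GGKM}. At a fixed time such a solution is one of the reflectionless potentials of Kay and Moses \cite{KM}:
\begin{equation}\label{sol}
u(x)=2\,\p_x^2\log\det\bigl(\m I+\m C(x)\bigr),\qquad
\m C_{ij}=\frac{e_ie_j}{\kappa_i+\kappa_j},\qquad e_j=\exp(\theta_j-\kappa_jx).
\end{equation}
Here $\kappa_1,\ldots,\kappa_N$ are distinct positive numbers, the phases $\theta_j$ are real, and the time evolution is $\theta_j\to\theta_j+4\kappa_j^3t$. We call (\ref{sol}) an $N$-soliton. For large $|t|$ its graph consists of $N$ separate humps. The subject of this paper is the number of humps, that is, of local maxima, while the solitons interact.

For $N=2$ this number was found by Lax in 1968 \cite{Lax} (see also \cite{FB}). He distinguished three regimes, separated by the values $(3+\sqrt5)/2$ and $3$ of the ratio of the speeds. In all of them the profile has one or two maxima at each time.\footnote{In the account given in \cite{BKY}, the intermediate regime is said to have three maxima for a short time. By Theorem \ref{th:sol} below this does not happen.} Interactions of more solitons have been studied in the tropical approximation \cite{DM}, numerically \cite{TS}, and by assigning effective positions to the solitons of a dense gas \cite{Doyon}. As far as we know, the largest possible number of humps has not been determined for any $N\ge3$. Descartes' rule, applied to the exponential sum in the numerator of $u'$, gives only the bound $4^N$. The expansion $u=4\sum_j\kappa_j\psi_j^2$ in squares of the normalized bound states \cite{GGKM} does not settle the question either, since its $j$th term alone has at least $j$ humps.

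Our main result is that every $N$-soliton satisfies
\begin{equation}\label{main}
\#\{x\in\mathbb R:\ u'(x)=0\}\le 2N-1,
\end{equation}
where the zeros are counted with multiplicities. Thus $N$ solitons never form more than $N$ humps. There is no other restriction on the critical set: any $2N-1$ real points, distinct or not, are the zeros of $u'$ for some $N$-soliton.

The second result concerns the Hill operator $-\p_x^2-u$ with a smooth periodic potential. Number its gaps $1,2,3,\ldots$, including the closed ones. We show that
\begin{equation}\label{main2}
\mbox{all gaps beyond the $N$th are closed}\quad\Longrightarrow\quad
\#\{\mbox{humps per period}\}\le N,
\end{equation}
unless $u$ is constant. For $N=0$ this is Borg's theorem \cite{Borg}, and for $N=1$ it follows from Hochstadt's description of one-gap potentials by elliptic functions \cite{Hoch}. For larger $N$ the potentials are given by theta functions \cite{IM}, but the number of their humps is not visible from that formula. At small amplitude the width of the $n$th gap is, to first order, proportional to the modulus of the $n$th Fourier coefficient. So (\ref{main2}) is a non-linear version of the fact that a trigonometric polynomial of degree $N$ has at most $N$ maxima per period.

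The method is as follows. To any smooth function $u$ we attach a sequence of Hankel determinants $\tau_n(x,c)$, built from the Weyl function of the shifted potential $u-c$. They are polynomials in $c$ and obey the bilinear Toda equation
\begin{equation}\label{todaintro}
\tau_n\tau_n''-(\tau_n')^2+(u-c)\,\tau_n^2=4\,\tau_{n+1}\tau_{n-1}.
\end{equation}
Let $c_n(x)$ be the lowest real zero of $\tau_n(x,\cdot)$. These zeros are ordered, and the first of them is the potential itself:
$$
u(x)=c_1(x)\ge c_2(x)\ge c_3(x)\ge\ldots
$$
One may think of them as particles on a line, with $x$ playing the role of time. Equation (\ref{todaintro}) yields a collision rule: at a non-degenerate local minimum of $c_n$, the next zero $c_{n+1}$ touches it and has a local maximum. By Rolle's argument, the number of minima then drops by at most one from each level to the next. For an $N$-soliton $c_{N+1}=0<c_N$, so the chain allows only $N-1$ minima of $u$.

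Two features of this argument should be noted.
\begin{itemize}
\item It is local and applies to every smooth function with $c_{N+1}<c_N$. We may therefore perturb $u$ freely, and this is how multiple zeros are counted.
\item It reaches periodic potentials through an approximation by solitons. That such approximations exist is due to Marchenko \cite{Mar}. We need one with the right number of solitons, namely $NX+O(1)$ for $X$ periods, and we construct it by the dressing method \cite{ZS}.
\end{itemize}

Several ingredients are known. The representation of reflectionless potentials by positive measures is Marchenko's \cite{Mar}, see also \cite{HMR}. The Hankel solution of (\ref{todaintro}) is a case of the determinant formula of \cite{KMNOY}. Taking the first zero of a Hankel determinant along a deformation of the moments is a device used by Lindsay \cite{Lindsay} to estimate the variance in Gaussian mixtures. The collision rule and its use for counting critical points are, to our knowledge, new.

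\paragraph{Organization of the paper.}
Section 2 introduces the tau-functions and their lowest zeros. In Section 3 we derive the collision rule and a general theorem of Rolle type. Multi-solitons are treated in Section 4 and periodic potentials in Section 5. Section 6 lists some questions that we leave open. Appendix A proves the Toda equation, Appendix B describes the Weyl function of a periodic finite-gap potential, and Appendix C contains examples, including the $N$-soliton analogue of Lax's threshold $3$.

\paragraph{The notation.}
Potentials are real and infinitely differentiable. A prime always denotes $\p_x$. Matrices are set in sans serif type, $\m I$ is the unit matrix and $\m A\T$ is the transpose. For a real symmetric matrix, $\m A>0$ and $\m A\ge0$ mean positive definite and positive semidefinite. A critical point of a function is non-degenerate if the second derivative does not vanish there.

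\section{The tau-functions of a potential}

\subsection{The formal Weyl function and its moments}

Let $u$ be a potential on an open interval and let $c\in\mathbb R$. The logarithmic derivative $M=\psi'/\psi$ of a solution of $\psi''+(u-c)\psi=k^2\psi$ satisfies the Riccati equation
\begin{equation}\label{ric}
M'+M^2=k^2-u+c.
\end{equation}
This equation has exactly one formal solution of the form
\begin{equation}\label{formal}
M=k-\sum_{j\ge0}m_j(x,c)\,k^{-j-1},
\end{equation}
which we call the {\it formal Weyl function} of $u-c$. Its coefficients, the {\it moments}, are given by
\begin{equation}\label{rec}
m_0=\frac{u-c}{2},\qquad 2m_{j+1}=-m_j'+\sum_{a+b=j-1}m_am_b .
\end{equation}
Hence $m_j$ is a polynomial in $u-c,u',\ldots,u^{(j)}$. It is homogeneous of weight $j+2$ if the $i$th derivative of $u-c$ has weight $i+2$, and
\begin{equation}\label{top}
m_j=(-1)^j2^{-j-1}u^{(j)}+\mbox{terms that do not contain $u^{(j)}$}.
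\end{equation}
Define a linear functional on real polynomials in $k$ by $\av{k^j}=m_j(x,c)$.

\begin{lemma}\label{lem:c}
Let $Q(k)=Q(0)+kR(k)$ be a polynomial independent of $c$. Then
\begin{equation}\label{dc}
-2\,\p_c\av{Q^2}=Q(0)^2+\av{R^2}+2\av{Q\,\p_kR}.
\end{equation}
\end{lemma}

\begin{proof}
By uniqueness, the formal Weyl function of $u-c$ is obtained from that of $u$ by the substitution $k\to\sqrt{k^2+c}$. So $2k\,\p_cM=\p_kM$, which reads
$$
-2\p_cm_0=1,\qquad \p_cm_1=0,\qquad -2\p_cm_{j+2}=(j+1)m_j .
$$
Equivalently, $-2\p_c\av{P}=P(0)+\av{\p_k\bigl((P-P(0))/k\bigr)}$ for every polynomial $P$. For $P=Q^2$ we have $(P-P(0))/k=2Q(0)R+kR^2$, and its $k$-derivative is $R^2+2Q\,\p_kR$.
\end{proof}

\subsection{Hankel determinants and the Toda equation}

The Gram matrix of the form $\av{PQ}$ on polynomials of degree less than $n$ is the Hankel matrix $\m H_n(x,c)=(m_{i+j})_{0\le i,j<n}$. We put
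$$
\tau_n(x,c)=\det\m H_n(x,c),\qquad \tau_0=1 .
$$
Each $\tau_n$ is a polynomial in $c$.

\begin{prop}[cf.\ \cite{KMNOY}]\label{prop:toda}
For all $n\ge1$,
\begin{equation}\label{toda}
\tau_n\tau_n''-(\tau_n')^2+(u-c)\,\tau_n^2=4\,\tau_{n+1}\tau_{n-1}.
\end{equation}
\end{prop}

\noindent
A proof in our normalization is given in Appendix A.

\subsection{The lowest zeros}

The polynomials $\tau_n$ may have non-real zeros. We use only one zero of each, and it is singled out by positivity. It is convenient to set $c_0=+\infty$.

\begin{prop}\label{prop:cn}
For each $n\ge1$ and each $x$ there is a real number $c_n(x)$ such that
\begin{equation}\label{cn}
\m H_n(x,c)>0\iff c<c_n(x),\qquad \m H_n(x,c)\ge0\iff c\le c_n(x).
\end{equation}
It is the lowest real zero of $\tau_n(x,\cdot)$ and depends continuously on $\bigl(u(x),\ldots,u^{(2n-2)}(x)\bigr)$. We have $u=c_1\ge c_2\ge\ldots$ If $c_n(x)<c_{n-1}(x)$, then the zero $c_n(x)$ is simple.
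\end{prop}

\begin{proof}
Fix $x$. We first show by induction on $n$ that
\begin{equation}\label{mono}
\m H_n(x,c_*)\ge0\quad\Longrightarrow\quad \m H_n(x,c)>0\ \mbox{ for all } c<c_* .
\end{equation}
For $n=1$ this is clear. For $n>1$, let a non-zero polynomial $Q_c=Q_c(0)+kR_c$ of degree less than $n$ depend on $c$ according to the linear equation $\p_cQ_c=\frac12\p_kR_c$. Then (\ref{dc}) gives
$$
-2\,\frac{d}{dc}\av{Q_c^2}=Q_c(0)^2+\av{R_c^2}.
$$
For $c<c_*$ the right hand side is positive, because $\m H_{n-1}(x,c)>0$ by the induction hypothesis. Since $\av{Q_c^2}\ge0$ at $c=c_*$, it is positive for $c<c_*$. The polynomial $Q_c$ can be prescribed at any one value of $c$, so (\ref{mono}) follows.

Applied to $u=0$ and $c_*=0$, statement (\ref{mono}) shows that the Hankel matrices of the constant potential $1$ are positive definite. For general $u$, homogeneity implies that $|c|^{-(j+2)/2}m_j(x,c)$ tends to the $j$th moment of this constant potential as $c\to-\infty$. Therefore $\m H_n(x,c)>0$ for large negative $c$. On the other hand, $m_0<0$ for $c>u(x)$. Thus $c_n(x)=\max\{c:\m H_n(x,c)\ge0\}$ exists. The matrix is singular at $c=c_n(x)$, and (\ref{mono}) gives (\ref{cn}). In the space with coordinates $(u,\ldots,u^{(2n-2)},c)$ the set $\{c<c_n\}$ is open and the set $\{c\le c_n\}$ is closed, so $c_n$ is continuous. The ordering holds because $\m H_n$ is a principal submatrix of $\m H_{n+1}$.

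Finally, let $c_n(x)<c_{n-1}(x)$. For $c$ near $c_n(x)$ there is a unique monic polynomial $P=P(0)+kR$ of degree $n-1$ orthogonal to all polynomials of lower degree. It is smooth in $c$, and $\av{P^2}=\tau_n/\tau_{n-1}$. Since $P$ is orthogonal to $\p_cP$ and to $\p_kR$, equation (\ref{dc}) gives $-2\p_c(\tau_n/\tau_{n-1})=P(0)^2+\av{R^2}>0$. Hence the zero is simple.
\end{proof}

\section{From zeros of the tau-functions to critical points of the potential}

\subsection{The collision rule}

If $c_n(x_0)$ is a simple zero of $\tau_n(x_0,\cdot)$, then $c_n$ is smooth near $x_0$, by continuity and the implicit function theorem.

\begin{lemma}\label{lem:coll}
Let $c_n(x_0)$ be a simple zero of $\tau_n(x_0,\cdot)$.
\begin{itemize}
\item[{\rm (i)}] If $c_{n+1}(x_0)=c_n(x_0)$, then $c_n'(x_0)=0$ and $c_n''(x_0)\ge0$.
\item[{\rm (ii)}] If $c_n'(x_0)=0$ and $c_n''(x_0)>0$, then $c_{n+1}(x_0)$ is a simple zero of $\tau_{n+1}(x_0,\cdot)$ and
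\begin{equation}\label{coll}
c_{n+1}(x_0)=c_n(x_0),\qquad c_{n+1}'(x_0)=0,\qquad c_{n+1}''(x_0)=-c_n''(x_0).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Put $s=c_n(x)-c$. Near $x=x_0$, $s=0$ we can write $\tau_n=A(x,c)\,s$ with a smooth positive function $A$. Then (\ref{toda}) becomes
\begin{equation}\label{Phi}
4\,\tau_{n+1}\tau_{n-1}=A^2\,\Phi(x,s),\qquad \Phi=s\,c_n''-(c_n')^2+Bs^2,
\end{equation}
where $B=(\log A)''+u-c$ is smooth. For $s>0$ we have $\m H_n>0$ and $\tau_{n-1}>0$. In this case $\m H_{n+1}>0$ if and only if $\tau_{n+1}>0$. So for $x$ near $x_0$ and small $s>0$,
\begin{equation}\label{test}
c_n(x)-s<c_{n+1}(x)\iff\Phi(x,s)>0 .
\end{equation}
Under the assumption of (i), $\Phi(x_0,s)>0$ for all small $s>0$. This forces $c_n'(x_0)=0$ and $c_n''(x_0)\ge0$.

Under the assumption of (ii), $\Phi(x_0,0)=0$ and $\p_s\Phi(x_0,0)>0$. Hence, near $(x_0,0)$, the function $\Phi$ has the sign of $s-s_*(x)$ for a smooth function $s_*$ with $s_*(x_0)=0$. The equation $\Phi(x,s_*)=0$ gives
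$$
s_*=\frac{(c_n')^2}{c_n''+Bs_*}\ge0,\qquad s_*(x)=c_n''(x_0)(x-x_0)^2+O(|x-x_0|^3).
$$
By (\ref{test}) and the inequality $c_{n+1}\le c_n$ we get $c_{n+1}=c_n-s_*$, which proves (\ref{coll}). By (\ref{Phi}), the product $\tau_{n+1}\tau_{n-1}$ at $x=x_0$ has a simple zero at $c=c_{n+1}(x_0)$. Therefore this zero of $\tau_{n+1}$ is simple.
\end{proof}

\subsection{A theorem of Rolle type}

\begin{theor}\label{th:rolle}
Let $N\ge1$, and let $u$ be a potential on an open interval such that $c_{N+1}(x)<c_N(x)$ for all $x$. Then $u'$ has at most $2N-1$ zeros in this interval, counted with multiplicities.
\end{theor}

\begin{proof}
Suppose that $u'$ has at least $2N$ zeros. Then $u'=fp$, where $f$ is smooth and $p$ is a polynomial of degree $2N$ with all its zeros inside a compact subinterval $\mathcal J$. By Proposition \ref{prop:cn}, the inequality $c_{N+1}<c_N$ on $\mathcal J$ survives any perturbation of $u$ that is small enough in $C^{2N}(\mathcal J)$. We make two such perturbations and then count.

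\step{1}{Splitting the zeros.}
Replace $p$ by a nearby polynomial with $2N$ distinct real zeros. Replace $f$ by $f+\delta$, with a small constant $\delta$ such that $f+\delta$ does not vanish at these zeros. After integration we may assume that $u'$ has at least $2N$ simple zeros inside $\mathcal J$. This property also survives small perturbations.

\step{2}{General position.}
We claim that after adding to $u$ a suitable arbitrarily small polynomial $q$ of degree at most $2N$, the system
\begin{equation}\label{bad}
\tau_n=\tau_n'=\tau_n''=0,\qquad \tau_{n-1}\ne0
\end{equation}
has no solutions $(x,c)$ for any $n=1,\ldots,N$. Indeed, $\tau_n$ equals $\tau_{n-1}m_{2n-2}$ plus a polynomial in lower moments. By (\ref{top}), the highest derivatives of the potential in $\tau_n$, $\tau_n'$, $\tau_n''$ have orders $2n-2$, $2n-1$, $2n$ respectively, and each enters linearly with the coefficient $2^{1-2n}\tau_{n-1}$. At a fixed $x$ the numbers $q(x),\ldots,q^{(2N)}(x)$ are independent. So the map $(x,c,q)\mapsto(\tau_n,\tau_n',\tau_n'')$ is a submersion where $\tau_{n-1}\ne0$. The solutions $(x,c,q)$ of (\ref{bad}) thus form a manifold of dimension $2N$. Its projection to the $(2N+1)$-dimensional space of polynomials $q$ has measure zero, and the claim follows.

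We now show by induction on $n\le N$ that the zero $c_n(x)$ is simple for all $x$, and that all critical points of $c_n$ are non-degenerate. At a point where $c_n<c_{n-1}$, the zero is simple by Proposition \ref{prop:cn}, and a degenerate critical point would give a solution of (\ref{bad}). This covers $n=1$. A point where $c_n=c_{n-1}$ is a non-degenerate minimum of $c_{n-1}$, by Lemma \ref{lem:coll}(i) and the induction hypothesis. Both assertions then follow from Lemma \ref{lem:coll}(ii).

\step{3}{Counting.}
Let $\mu_n$ be the number of points of $\mathcal J$ where $c_n'=0$ and $c_n''>0$. By (\ref{coll}), each of them is a strict local maximum of $c_{n+1}$. Between two such maxima $c_{n+1}$ has a local minimum, which is non-degenerate if $n+1\le N$. Hence
$$
\mu_{n+1}\ge\mu_n-1,\qquad n=1,\ldots,N-1 .
$$
Since $c_{N+1}<c_N$ on $\mathcal J$, equation (\ref{coll}) also gives $\mu_N=0$. Therefore $u=c_1$ has at most $N-1$ minima in $\mathcal J$. Its critical points are non-degenerate, so maxima and minima alternate and there are at most $2N-1$ of them in all. This contradicts Step 1.
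\end{proof}

\begin{cor}\label{cor}
Let $u\not\equiv0$ be a potential on an open interval. Suppose that for each $x$ its formal Weyl function is the expansion at $k=\infty$ of a function
\begin{equation}\label{rat}
M=k-\sum_{j=1}^{N}\frac{w_j}{k-t_j},\qquad w_j\ge0,\quad t_j\in\mathbb R .
\end{equation}
Then $u'$ has at most $2N-1$ zeros in this interval, counted with multiplicities.
\end{cor}

\begin{proof}
At $c=0$ we have $\av{P}=\sum_jw_jP(t_j)$. So $\m H_n(x,0)\ge0$ for all $n$, and $\tau_n(x,0)=0$ for $n>N$. Let $n$ be the largest index with $\tau_n(\cdot,0)\not\equiv0$; then $1\le n\le N$. Wherever $\tau_n(x,0)>0$, equation (\ref{toda}) reads $(\log\tau_n)''=-u$. Hence $\log\tau_n$ cannot tend to $-\infty$ at a point of the interval, and $\tau_n(x,0)>0$ everywhere. Thus $c_{n+1}=0<c_n$, and Theorem \ref{th:rolle} applies with $n$ in place of $N$.
\end{proof}

\section{Humps of the multi-soliton solutions}

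\subsection{The Weyl function of an $N$-soliton}

The next proposition is known \cite{Mar}. We include a proof based on the rank one relation
\begin{equation}\label{rank1}
\m K\m C+\m C\m K=ee\T=-\m C',\qquad \m K=\mathrm{diag}(\kappa_1,\ldots,\kappa_N),\quad e=(e_1,\ldots,e_N)\T,
\end{equation}
which is familiar from the correspondence between solitons and particle systems \cite{RS}.

\begin{prop}\label{prop:weyl}
The formal Weyl function of an $N$-soliton has the form (\ref{rat}) for every $x$. Conversely, each function (\ref{rat}) with distinct $t_j$ and positive $w_j$ is the formal Weyl function at $x=0$ of some $N$-soliton.
\end{prop}

\begin{proof}
The matrix $\m C=\int_x^\infty ee\T dx$ is positive definite. Put
\begin{equation}\label{defs}
\m A=\m I+\m C,\quad \m S=2\m A^{-1}-\m I,\quad \eta=\m A^{-1}e,\quad
\m Y=\m K^{1/2}\m S\m K^{1/2},\quad \varphi=\m K^{1/2}\eta .
\end{equation}
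Since $\m A^{-1}=\frac12(\m I+\m S)$ and $\m C\m A^{-1}=\frac12(\m I-\m S)$, we have the algebraic identity
\begin{equation}\label{alg}
2\m A^{-1}(\m K\m C+\m C\m K)\m A^{-1}=\m K-\m S\m K\m S .
\end{equation}
Together with (\ref{rank1}) it gives $\m S'=2\eta\eta\T=\m K-\m S\m K\m S$. Also $\eta'=\m A^{-1}(ee\T-\m K\m A)\eta=-\m S\m K\eta$. Hence
\begin{equation}\label{flow}
\m Y'=2\varphi\varphi\T=\m K^2-\m Y^2,\qquad \varphi'=-\m Y\varphi .
\end{equation}
Moreover, $(\log\det\m A)'=-2\tr(\m K\m C\m A^{-1})=\tr\m Y-\tr\m K$, so $u=4\varphi\T\varphi$. By (\ref{flow}), the function $G=2\varphi\T(k-\m Y)^{-1}\varphi$ satisfies $G'=u-2kG+G^2$. This means that
\begin{equation}\label{MY}
M=k-2\varphi\T(k-\m Y)^{-1}\varphi
\end{equation}
solves (\ref{ric}) with $c=0$. As $\m Y$ is real symmetric, $M$ has the form (\ref{rat}).

For the converse, take $\m Y=\mathrm{diag}(t_j)$ and $\varphi_j=\sqrt{w_j/2}$. The vector $\varphi$ is cyclic for $\m Y$, so $\m K=(\m Y^2+2\varphi\varphi\T)^{1/2}$ is positive definite. Define $\m S$ and $\eta$ by the last two formulas in (\ref{defs}); then $\m K-\m S\m K\m S=2\eta\eta\T$. If $\m S\xi=\sigma\xi$ with $\xi\neq0$, then $(1-\sigma^2)\,\xi\T\m K\xi=2(\eta\T\xi)^2$, so $|\sigma|\le1$. If $|\sigma|=1$, we get $\eta\T\xi=0$ and $\m S\m K\xi=\sigma\m K\xi$. The corresponding eigenspace of $\m S$ is then invariant under $\m K$, hence under $\m Y$, and orthogonal to $\varphi$. This contradicts cyclicity. Therefore $\m C=(\m I-\m S)(\m I+\m S)^{-1}$ is positive definite. With $e=(\m I+\m C)\eta$, identity (\ref{alg}) gives $\m K\m C+\m C\m K=ee\T$. In an orthonormal eigenbasis of $\m K$ this says $\m C_{ij}=e_ie_j/(\kappa_i+\kappa_j)$. Since $\m C$ is invertible, the $\kappa_j$ are distinct and the $e_j$ are non-zero. Changing signs of the basis vectors makes all $e_j$ positive, and we obtain the data (\ref{sol}) at $x=0$.
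\end{proof}

\subsection{The critical points}

\begin{theor}\label{th:sol}
The derivative of an $N$-soliton has at most $2N-1$ real zeros, counted with multiplicities. In particular, an $N$-soliton has at most $N$ local maxima. Conversely, for any real $x_1\le\ldots\le x_{2N-1}$ there is an $N$-soliton whose derivative has exactly these zeros.
\end{theor}

\begin{proof}
The bound follows from Proposition \ref{prop:weyl} and Corollary \ref{cor}. Since there is a critical point between any two local maxima, there are at most $N$ maxima.

For the converse, let $z\in\mathbb R^{2N-1}$ be small. Compute $m_0,\ldots,m_{2N-1}$ at $c=0$ from the values $u(0)=1$ and $u^{(j)}(0)=z_j$. At $z=0$ these are moments of the constant potential $1$, so $\m H_N>0$ for small $z$. By Gauss quadrature they are the moments of a positive measure with $N$ distinct atoms $t_j$ and weights $w_j$, which depend smoothly on $z$. Let $u_z$ be the $N$-soliton given by Proposition \ref{prop:weyl}. It is smooth in $(x,z)$, because $u_z=4\varphi\T\varphi$ and the pair $(\m Y,\varphi)$ solves the system $\m Y'=2\varphi\varphi\T$, $\varphi'=-\m Y\varphi$ with initial data smooth in $z$. By (\ref{top}), $u_z^{(j)}(0)=z_j$ for $1\le j\le 2N-1$.

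Consider the divided differences
$$
D_j(z,\varepsilon)=u_z'[\varepsilon x_1,\ldots,\varepsilon x_j],\qquad j=1,\ldots,2N-1 .
$$
They are smooth, and $D_j(z,0)=z_j/(j-1)!$. By the implicit function theorem, for small $\varepsilon>0$ there is a $z$ at which all of them vanish. Then $\varepsilon^2u_z(\varepsilon x)$ is an $N$-soliton whose derivative vanishes at $x_1,\ldots,x_{2N-1}$, with multiplicities. By the first part it has no further zeros.
\end{proof}

The number $N$ of humps is also attained for every prescribed set of $\kappa_j$, since the solitons separate as $t\to\pm\infty$ \cite{GGKM}.

\section{Periodic potentials via approximation by solitons}

\subsection{The Hill operator and its Weyl function}

Let $u(x+1)=u(x)$ and $L=-\p_x^2-u$. We use the following facts of Floquet theory \cite{East,MW}.
\begin{itemize}
\item[a)] Let $D(E)$ be the trace of the monodromy matrix of $L\psi=E\psi$. The zeros of $D^2-4$, listed with multiplicities, are real: $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\ldots$ The spectrum is the union of the bands $[\lambda_{2n-2},\lambda_{2n-1}]$. The $n$th gap $(\lambda_{2n-1},\lambda_{2n})$ is called closed if it is empty.
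\item[b)] For $E$ outside the spectrum there are solutions $\psi_\pm$ with $\psi_\pm(x+1)=\rho^{\pm1}\psi_\pm(x)$, where $\rho(E)$ is holomorphic and $0<|\rho|<1$.
\item[c)] The $n$th Dirichlet eigenvalue on any interval of length $1$ lies in $[\lambda_{2n-1},\lambda_{2n}]$. For $|\omega|=1$, the $n$th eigenvalue of the problem $\psi(x+1)=\omega\psi(x)$ lies in the $n$th band.
\end{itemize}

\begin{theor}\label{th:per}
If all gaps of $L$ beyond the $N$th are closed, then $u'$ changes sign at most $2N$ times per period.
\end{theor}

\noindent
Such potentials are real analytic \cite{IM}, so the theorem is equivalent to (\ref{main2}). The bound is attained by a cnoidal wave of least period $1/N$, for which only the $N$th gap is open.

If all gaps are closed, $u$ is constant \cite{Borg}. So we may assume from now on that $N\ge1$ and that the $N$th gap is open. Adding a constant to $u$, we arrange that
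$$
\lambda_{2N}=0,\qquad \lambda_{2N-1}=-a^2,\qquad \lambda_0=-b^2,\qquad 0<a<b .
$$
Put $E=-k^2$ and
\begin{equation}\label{Mper}
M(x,k)=\psi_-'/\psi_-\quad(\operatorname{Re}k>0),\qquad
M(x,k)=\psi_+'/\psi_+\quad(\operatorname{Re}k<0).
\end{equation}

\begin{lemma}\label{lem:M}
The function $M(x,\cdot)$ extends meromorphically to the Riemann sphere cut along $[-b,-a]$ and $[a,b]$. It maps the upper half-plane into itself, and $M=k+O(1/k)$ at infinity. It is real on the real axis outside the cuts and has at most three poles there, including $\infty$.
\end{lemma}

\noindent
This is the periodic case of the Marchenko representation \cite{Mar,HMR}. A proof is given in Appendix B.

\subsection{The approximation}

\begin{prop}\label{prop:app}
There are constants $C,\gamma,\ell_0>0$, depending only on $u$, with the following property. For all integers $\ell\ge\ell_0$ and $X>2\ell$ there is a potential $v$ on $(\ell,X-\ell)$ such that $|v'-u'|\le Ce^{-\gamma\ell}$, and such that its formal Weyl function has the form (\ref{rat}) with at most $NX+10$ terms in the sum.
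\end{prop}

\begin{proof}
The idea is to replace $M$, near its two cuts, by the Weyl functions of the finite intervals $[0,x]$ and $[x,X]$. We write $L\psi=E\psi$ as
$$
y'=\m Uy,\qquad y=\begin{pmatrix}\psi\\ \psi'\end{pmatrix},\qquad
\m U=\begin{pmatrix}0&1\\-u-E&0\end{pmatrix}.
$$
The slope of a vector $y$ is $y_2/y_1$. An invertible matrix $\m F$ acts on slopes $m$ by a M\"obius transformation, denoted $\m F\cdot m$. All $O$-estimates below are uniform in $\ell$, $X$ and $x\in(\ell,X-\ell)$.

\step{1}{The gluing matrix.}
Choose a closed disc $\mathcal D$ in the $E$-plane, centred on the real axis, that contains $[\lambda_0,\lambda_{2N-1}]$ in its interior. Let its boundary $\Gamma$ cross the $N$th gap at a point that is not a Dirichlet eigenvalue for $[0,1]$. In a thin closed annulus around $\Gamma$ we can normalize $\psi_\pm(0)=1$. The corresponding vectors $y_\pm$ are holomorphic in $E$ there, $y_\pm=O(|\rho|^{\pm x})$, and $|\rho|^2\le e^{-\gamma}$ for some $\gamma>0$. Define the matrix $\m J(x,E)$ by
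\begin{equation}\label{J}
\m Jy_-=y_--y_+,\qquad \m Jy_+=y_+-\rho^{2X}y_- .
\end{equation}
The right hand sides correspond to solutions vanishing at $0$ and at $X$ respectively. Since $\m J$ takes solutions to solutions, $\m J'=[\m U,\m J]$. The determinant of $(y_-,y_+)$ is non-zero and independent of $x$, so
$$
\m J-\m I=O\bigl(|\rho|^{2x}+|\rho|^{2(X-x)}\bigr)=O(\varepsilon),\qquad \varepsilon=e^{-\gamma\ell}.
$$
The same bound holds for $\m J'=[\m U,\m J-\m I]$ and for $\m J''$.

\step{2}{The new potential.}
Let $\zeta$ be the real affine function of $E$ that maps $\mathcal D$ onto the unit disc. Consider the Banach algebra of matrix Laurent series $\sum_n\m a_n\zeta^n$ with real coefficients and norm $\sum_n\|\m a_n\|r^{|n|}$. If $r>1$ is close enough to $1$, then by the Cauchy estimates $\m J-\m I$, $\m J'$ and $\m J''$ are $O(\varepsilon)$ in this algebra. Let $\Pi$ be the projection onto the powers $n\ge0$; it has norm $1$. For $\ell_0$ large, the equation
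$$
\Fi+\Pi\bigl(\Fi(\m J-\m I)\bigr)=\m I
$$
is solved by a Neumann series. Put $\Fo=\Fi\m J$, so that $\Pi\Fo=\m I$. Then $\Fi$ is holomorphic near $\mathcal D$. The matrix $\Fo$ is holomorphic near the closure of the complement of $\mathcal D$, and
$$
\Fo=\m I+E^{-1}(f_{ij})+O(E^{-2}),\qquad E\to\infty .
$$
Both factors are smooth in $x$ and equal $\m I+O(\varepsilon)$ on their domains, so they are invertible. The real functions $f_{ij}(x)$ and their first two derivatives are $O(\varepsilon)$.

The relation $\m J'=[\m U,\m J]$ gives
$$
\Fo'\Fo^{-1}+\Fo\m U\Fo^{-1}=\Fi'\Fi^{-1}+\Fi\m U\Fi^{-1}
$$
near $\Gamma$. The two sides therefore define an entire matrix function $\tilde{\m U}$ of $E$. From the expansion at infinity and Liouville's theorem,
$$
\tilde{\m U}=\begin{pmatrix}-f_{12}&1\\-u-E+f_{11}-f_{22}&f_{12}\end{pmatrix}.
$$
If $y'=\m Uy$, then $\tilde y=\Fo y$ satisfies $\tilde y'=\tilde{\m U}\tilde y$. Its first component $\tilde\psi$ solves $-\tilde\psi''-v\tilde\psi=E\tilde\psi$, and $(\tilde\psi,\tilde\psi')\T=\m G\tilde y$, where
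$$
v=u+f_{22}-f_{11}+f_{12}'-f_{12}^2,\qquad \m G=\begin{pmatrix}1&0\\-f_{12}&1\end{pmatrix}.
$$
In particular, $v'-u'=O(\varepsilon)$.

\step{3}{The Weyl function of $v$ is rational.}
The preimage of $\mathcal D$ under $k\mapsto-k^2$ consists of an oval $\mathcal D_+\supset[a,b]$ in the right half-plane and the oval $\mathcal D_-=-\mathcal D_+$. Let $m^{\rm L}$ and $m^{\rm R}$ be the slopes at $x$ of the solutions vanishing at $0$ and at $X$. They are meromorphic in the whole $E$-plane. Define
\begin{equation}\label{glue}
\tilde M=\m G\Fi\cdot m^{\rm L}\ \mbox{ in }\mathcal D_+,\qquad
\tilde M=\m G\Fi\cdot m^{\rm R}\ \mbox{ in }\mathcal D_-,\qquad
\tilde M=\m G\Fo\cdot M\ \mbox{ elsewhere}.
\end{equation}
By (\ref{Mper}) and (\ref{J}), $\m J\cdot M$ equals $m^{\rm L}$ near $\p\mathcal D_+$ and $m^{\rm R}$ near $\p\mathcal D_-$. Since $\Fo=\Fi\m J$, the three expressions continue each other analytically. By Lemma \ref{lem:M}, $\tilde M$ is meromorphic on the whole sphere, so it is a rational function of $k$, with real coefficients. At infinity $\Fo\cdot M=k+f_{12}+O(1/k)$, so $\tilde M=k+O(1/k)$. By Step 2, $\tilde M'+\tilde M^2=k^2-v$. Thus the expansion of $\tilde M$ is the formal Weyl function of $v$.

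\step{4}{Positivity and the number of poles.}
Let $m$ stand for $m^{\rm L}$, $m^{\rm R}$ or $M$, according to the three regions in (\ref{glue}). For $\operatorname{Im}k\ge0$ the value of $m$ lies in the closed upper half of the sphere. For $M$ this is part of Lemma \ref{lem:M}. For the other two it follows by integrating
\begin{equation}\label{green}
\bigl(\operatorname{Im}\,\psi'\bar\psi\bigr)'=\operatorname{Im}(k^2)\,|\psi|^2
\end{equation}
over $[0,x]$ or $[x,X]$. The matrices in (\ref{glue}) are $\m I+O(\varepsilon)$. Hence, for $\ell_0$ large, the functions
$$
\tilde\Theta=\frac{\tilde M-i}{\tilde M+i},\qquad \Theta=\frac{m-i}{m+i}
$$
satisfy $|\tilde\Theta-\Theta|<1$ in the closed upper half-plane. So the rational function $\tilde\Theta$ has no poles there, and it has modulus $1$ on the real axis. By the maximum principle $\tilde M$ maps the upper half-plane into itself. A real rational function with this property has only simple real poles, with negative residues at the finite ones. Thus $\tilde M$ has the form (\ref{rat}).

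The number of poles of $\tilde M$, including $\infty$, equals the winding number of $\tilde\Theta$ along $\mathbb R\cup\{\infty\}$. The ovals cut this circle into four arcs. On each arc $\arg\Theta$ increases, and $\Theta=1$ exactly at the poles of $m$. If $m$ has $p$ poles on the arc, then $\arg\Theta$ increases by at most $2\pi(p+1)$, and $\arg\tilde\Theta$ by at most $2\pi(p+2)$.

The two arcs outside the ovals contain at most three poles of $M$. The poles on the other two arcs correspond to negative Dirichlet eigenvalues of $L$ on $[0,x]$ and on $[x,X]$. By the min-max principle, their total number does not exceed the number of negative eigenvalues on $[0,X]$ with periodic boundary conditions. The latter problem splits into $X$ problems $\psi(x+1)=\omega\psi(x)$ with $\omega^X=1$, and by c) each of them has $N$ negative eigenvalues. So $\tilde M$ has at most $NX+3+8$ poles, one of which is $\infty$.
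\end{proof}

\paragraph{Proof of Theorem \ref{th:per}.}
Suppose that $u'$ changes sign more than $2N$ times per period. Then it takes non-zero values of alternating signs at some $2N+2$ points of $(0,1)$. The alternation continues along their integer translates. Fix an integer $\ell\ge\ell_0$ such that $Ce^{-\gamma\ell}<|u'|$ at these points, and take $v$ from Proposition \ref{prop:app}. Then $v'$ has the same signs as $u'$ at all $(2N+2)(X-2\ell)$ translates lying in $(\ell,X-\ell)$. By Corollary \ref{cor},
$$
(2N+2)(X-2\ell)-1\le2(NX+10)-1 .
$$
This is false for large $X$. \hfill$\blacksquare$

\section{Concluding remarks}

We end with some questions that are not answered here.
\begin{itemize}
\item[a)] Theorem \ref{th:per} counts only sign changes. We expect that the bound $2N$ holds for zeros counted with multiplicities, but a multiple zero may leave the real axis under our approximation.
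\item[b)] For a quasi-periodic finite-gap potential, the natural bound for the mean number of humps per unit length is the integrated density of states in the last gap. The construction of Section 5 should extend to this case.
\item[c)] Theorem \ref{th:sol} describes the possible positions of the critical points. One may also ask which critical values occur, and whether $2N-1$ of them determine an $N$-soliton up to translation.
\item[d)] For $N\ge3$ it remains to list the ways in which the number of humps can change in time, as Lax did for $N=2$. Analogous bounds for Toda lattice solitons and for dark solitons of the non-linear Schr\"odinger equation would also be of interest.
\end{itemize}

\section*{Appendix A: Proof of the Toda equation}
\addcontentsline{toc}{section}{Appendix A: Proof of the Toda equation}

Both sides of (\ref{toda}) are polynomials in $c$. So we may work near a fixed $x$, with $c$ so negative that $\m H_{n+1}>0$. Let $P_j=k^j+p_jk^{j-1}+\ldots$, $0\le j\le n$, be the monic orthogonal polynomials, with $p_0=0$. Put $h_j=\av{P_j^2}=\tau_{j+1}/\tau_j$.

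For a polynomial $P$, let $P^\sharp(k)$ be the result of applying the functional to $(P(k)-P(l))/(k-l)$ in the variable $l$. Then $P_j^\sharp=m_0k^{j-1}+\ldots$ for $j\ge1$, and $P_0^\sharp=0$. The recursion (\ref{rec}) says that $\p_x\av{P}=-2\av{kP}+\av{P^\sharp}$ if $P$ does not depend on $x$. The Leibniz rule for divided differences then gives, for $P$ and $Q$ that may depend on $x$,
$$
\p_x\av{PQ}=\av{P'Q}+\av{PQ'}-2\av{kPQ}+\av{P^\sharp Q}+\av{PQ^\sharp}.
$$
Take $P=Q=P_j$ with $j<n$. Since $kP_j=P_{j+1}+(p_j-p_{j+1})P_j+\ldots$, orthogonality gives $h_j'=2(p_{j+1}-p_j)h_j$. Summing over $j$ we get $(\log\tau_n)'=2p_n$. Next take $P=P_n$ and $Q=P_{n-1}$. This gives $0=p_n'h_{n-1}-2h_n+m_0h_{n-1}$. Therefore
$$
(\log\tau_n)''=\frac{4h_n}{h_{n-1}}-2m_0=\frac{4\,\tau_{n+1}\tau_{n-1}}{\tau_n^2}-(u-c),
$$
which is (\ref{toda}).

\section*{Appendix B: The Weyl function of a periodic finite-gap potential}
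\addcontentsline{toc}{section}{Appendix B: The Weyl function of a periodic finite-gap potential}

Here we prove Lemma \ref{lem:M}. Let $\m T(x,E)$ be the transfer matrix of $y'=\m Uy$ from $x$ to $x+1$. Its entries are entire in $E$, and the zeros of $\m T_{12}$ are the Dirichlet eigenvalues on $[x,x+1]$. The function $M$ is the slope of an eigenvector of $\m T$:
$$
M=\frac{\nu(k)-\m T_{11}}{\m T_{12}},\qquad
\nu=\rho^{-1}\ \ (\operatorname{Re}k>0),\qquad \nu=\rho\ \ (\operatorname{Re}k<0).
$$
In the strip $|\operatorname{Re}k|<a$ all zeros of $D(-k^2)^2-4$ are double. Indeed, they come from the closed gaps and from the simple zero $E=0$. So this function has a holomorphic square root in the strip. The root is odd, because its square is even and it has a simple zero at $k=0$. The multipliers $\frac12\bigl(D\pm\sqrt{D^2-4}\bigr)$ are thus holomorphic in the strip and are interchanged by $k\to-k$. One of them equals $\rho^{-1}$ in the right half of the strip, and then it equals $\rho$ in the left half. Hence $M$ continues meromorphically across the imaginary axis.

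Integrating (\ref{green}) over $(-\infty,x]$ for $\psi_-$ and over $[x,\infty)$ for $\psi_+$, we find $\operatorname{Im}M>0$ in the two open upper quadrants. By the open mapping theorem, $M$ is holomorphic and $\operatorname{Im}M>0$ in the whole upper half-plane. On the real axis outside the cuts $M$ is real. By c) it has no poles for $|k|>b$, and at most two for $|k|<a$, since only one Dirichlet eigenvalue lies in $[-a^2,0]$. The Nevanlinna representation now shows that $M=\alpha k+\beta+O(1/k)$ at infinity, with $\alpha\ge0$. Substitution into the Riccati equation gives $\alpha=1$ and $\beta=0$.

\section*{Appendix C: Examples}
\addcontentsline{toc}{section}{Appendix C: Examples}

\underline{The first two levels}. From (\ref{rec}) we find $m_1=-u'/4$ and $m_2=\bigl(u''+(u-c)^2\bigr)/8$. With $s=u-c$ this gives
$$
2\tau_1=s,\qquad 16\,\tau_2=s^3+u''s-(u')^2 .
$$
So $u-c_2$ is the largest real root of this cubic. It vanishes exactly when $u'=0$ and $u''\ge0$. For the one-soliton $u=2\kappa^2\cosh^{-2}\kappa x$ we get $c_2=0$. For the two-soliton $u=6\cosh^{-2}x$ we get $\tau_2(x,0)=9\cosh^{-6}x$. This function satisfies $(\log\tau_2)''=-u$, in agreement with $c_3=0<c_2$.

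\medskip\noindent
\underline{The flat-top soliton}. Let us find the $N$-soliton whose $2N-1$ critical points all merge at $x=0$. By scaling we may take $u(0)=1$. Then $m_0,\ldots,m_{2N-1}$ at $x=0$ are the moments of the constant potential $1$. Its Weyl function is $\sqrt{k^2-1}$, and the corresponding measure is $\pi^{-1}\sqrt{1-t^2}\,dt$ on $[-1,1]$. So (\ref{MY}) is given by the Gauss quadrature for this measure. In a suitable orthonormal basis $\delta_1,\ldots,\delta_N$ we therefore have
$$
\m Y\delta_j=\tfrac12(\delta_{j-1}+\delta_{j+1}),\qquad \varphi=\tfrac12\delta_1,\qquad
\m K^2=\m Y^2+\tfrac12\delta_1\delta_1\T,
$$
where $\delta_0=\delta_{N+1}=0$. For the vector $\xi$ with components $\xi_j=\sin(N+1-j)\vartheta$ one computes
$$
\m K^2\xi=\cos^2\vartheta\;\xi-\tfrac12\sin\vartheta\,\cos\bigl((N+1)\vartheta\bigr)\,\delta_1-\tfrac14\sin\bigl((N+1)\vartheta\bigr)\,\delta_2 .
$$
The matrix $\m K^2$ does not mix even and odd indices. For $\vartheta=\pi l/(2N+2)$ with $1\le l\le N$, the part of $\xi$ supported on the indices of the same parity as $l$ is thus a non-zero eigenvector. Hence
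$$
\kappa_l=\cos\frac{\pi l}{2N+2},\qquad l=1,\ldots,N .
$$
For $N=2$ the ratio of the speeds is $\kappa_1^2/\kappa_2^2=3$, which is Lax's threshold.

\end{document}
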